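# An Effective Characterization of the Deterministic Context-Free Languages of Finite Index

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which deterministic context-free languages have finite index. They are exactly the languages of deterministic pushdown automata of bounded oscillation, and it is decidable whether a given deterministic pushdown automaton accepts such a language. It follows that these languages are closed under complement and have unambiguous nonexpansive grammars. For visibly pushdown automata, the decision problem is in PTime in the deterministic case and ExpTime-complete in general. The main tool is a new pumping theorem that holds for all languages of finite index.

## 1 Introduction

A context-free grammar has *finite index* if, for some $k$, every word that it generates has a derivation with at most $k$ nonterminals in each sentential form [3]. The languages of such grammars form a classical family. They arise from the linear languages by iterated substitution [8, 11], and the Dyck language is not among them [13]. They are also used in program analysis and in the theory of vector addition systems [5, 2]. Two basic questions about this family are

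1. *recognition*: can we decide whether a given language has finite index, and
2. *realization*: which automata accept the languages that do?

For arbitrary context-free languages, both answers are known. Recognition is undecidable [10, 11], and the matching machines are the nondeterministic pushdown automata of *bounded oscillation* [17, 7]. Properties of a fixed grammar are easier. For instance, the largest Strahler number of its derivation trees can be computed in polynomial time [6]. But this says nothing about other grammars for the same language.

For deterministic pushdown automata (DPDAs), the undecidability argument breaks down, and regularity is in fact decidable [15, 16]. To our knowledge, neither question has been settled for DPDAs, or even for visibly pushdown automata. The difficulty is that a grammar of finite index may be ambiguous and unrelated to the given automaton. In particular, it may guess one reason for acceptance and ignore most of what the automaton checks.

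**Example 1.** Process $u\in\{+,-\}^*$ with a counter that starts at $0$, is incremented by $+$, and is decremented by $-$ unless it is $0$. Let $\mathrm{val}(u)$ be the final value, and let $\mathrm{last}(u)$ be the length of the longest suffix of $u$ without $-$. Put
$$L_1=\{u\#^n \mid n\ne \mathrm{val}(u)\},\qquad L_2=\{u\#^n\mid n\neq \mathrm{last}(u)\}.$$
Each language is accepted by a DPDA that keeps the counter on its stack and thus oscillates without bound. Nevertheless, $L_2$ is linear. In contrast, $L_1$ has infinite index, although a grammar only needs to certify an inequality.

We answer both questions. Our first main result is that a deterministic language has finite index if and only if some *deterministic* automaton of bounded oscillation accepts it. More precisely, we transform any DPDA $M$ into a DPDA $M^\circ$ of bounded oscillation that is equivalent to $M$ exactly when $L(M)$ has finite index. Our second main result is that finite index is decidable for DPDAs. It follows from the first by one call to the equivalence test of Sénizergues [14].

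The automaton $M^\circ$ occasionally inserts an infinite periodic word into its stack. The use of stack segments with idempotent $\varepsilon$-behaviour goes back to Stearns and Valiant [15, 16], and infinite powers of such segments appear in work on bisimulation finiteness [12, 9]. Those arguments start from the assumption that there are finitely many behaviours. Here we only have a grammar of finite index, and a new pumping theorem bridges the gap.

Section 2 fixes notation and Section 3 proves the pumping theorem. Section 4 constructs $M^\circ$ and establishes the characterization. Section 5 treats the decision problems.

## 2 Preliminaries

**Finite index.** A grammar is *nonexpansive* if no nonterminal $A$ derives a sentential form with two occurrences of $A$. A language has finite index if and only if it has a nonexpansive grammar. These languages include the regular ones and are closed under concatenation, inverse morphisms, and quotients by words [8, 11]. The usual conversion to Chomsky normal form preserves nonexpansiveness.

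**Pushdown automata.** Every DPDA can be effectively converted into one whose $\varepsilon$-moves only pop, and which neither blocks nor removes its bottom symbol [16]. By keeping the top symbol in the state, we obtain the following *normal form*, with input alphabet $\Sigma$ and stack alphabet $\Gamma$.

- A *reading state* $q$ has, for each $\sigma\in\Sigma$, exactly one move, of the form $q\xrightarrow{\sigma}q'$ or $q\xrightarrow{\sigma}q'X$ with $X\in\Gamma$.
- A *pop state* $p$ has, for each $X\in\Gamma$, exactly one move $pX\xrightarrow{\varepsilon}p'$.

Configurations are written $q\gamma$, with the top of the stack on the left. The initial configuration is a state $q_0$ with empty stack, and no reachable configuration is a pop state with empty stack. All final states are reading states.

We write $\kappa\xrightarrow{u}\kappa'$ for a run on $u$, and $\kappa\to^*\kappa'$ if $u$ is irrelevant. A run remains valid when a word is appended at the bottom of the stack. The language $L(\kappa)$ consists of the words whose maximal run from $\kappa$ ends in a final state. Thus $\kappa\xrightarrow{u}\kappa'$ implies $L(\kappa')=u^{-1}L(\kappa)$.

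For a configuration $\kappa$ and a state $q$, the sets $\{\gamma\mid\kappa\to^*q\gamma\}$ and $\{\gamma\mid q\gamma\to^*\kappa\}$ are regular, and finite automata for them can be computed in polynomial time [4].

For $\pi\in\Gamma^*$, let $e_\pi$ be the partial function on states with $e_\pi(p)=p'$ if $p\pi\xrightarrow{\varepsilon}p'$. Then $e_{\pi\pi'}=e_{\pi'}\circ e_\pi$. If $\pi\neq\varepsilon$, then $e_\pi$ is undefined on reading states.

**Entry states.** We may assume that all moves pushing $X$ have the same target state $\mathrm{in}(X)$. We may further assume that each state $p$ has an *entry state* $\mathrm{in}(p)$, which equals $\mathrm{in}(X)$ whenever $pX\gamma$ is reachable and equals $q_0$ whenever $p$ is reachable with empty stack. To achieve this, store the current entry state in the state, and store the old and the new one in each pushed symbol. The blowup is polynomial. Considering the moments at which a run pushed the current stack cells gives:

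- **(N1)** If $p\gamma$ is reachable, then so is $\mathrm{in}(p)\gamma$, and $\mathrm{in}(p)\to^*p$.
- **(N2)** If $p\pi\gamma$ is reachable and $p\pi\to^*p'$, then $\mathrm{in}(p')\to^*\mathrm{in}(p)\pi$.

**Oscillation.** Consider any DPDA, possibly with moves that overwrite the top symbol. A *hill* is the part of a run from the push of a stack cell to the pop of the same cell. Two hills are nested or disjoint. Every hill has *order* at least $0$, and it has order at least $k+1$ if it contains two disjoint hills of order at least $k$. The DPDA has *bounded oscillation* if the orders of all hills in runs from the initial configuration are bounded. Up to the value of the bound, this is the notion of [17, 7], and the next lemma is implicit in [7].

**Lemma 2.** *A DPDA of bounded oscillation accepts a language of finite index. If every accepted word has only one accepting run, then the language has an unambiguous nonexpansive grammar.*

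*Proof.* Use the standard grammar, whose derivation trees correspond bijectively to accepting runs. Its main nonterminals describe runs that return to their initial height without going below it. Such a run is empty, or consists of a height-preserving move or a hill followed by another such run. Right-linear start rules join these runs by pushes that are never undone. Delete useless nonterminals.

If $A\Rightarrow^*xAyAz$, then the first $A$ lies inside a hill that ends before the second $A$. Iterating this derivation produces hills of every order. Hence the grammar is nonexpansive. ∎

## 3 A Pumping Theorem for Finite Index

Let $\Theta=\{a,b,c,d,w\}$, and let $E\subseteq\Theta^*$ be generated by
$$X\to aXbXcXd\mid w .$$
We call the words of $E$ *trees*. A *subtree* is a factor derived from a node of the unique derivation tree. Replacing a subtree by any tree yields a tree.

**Theorem 3.** *Let $L\subseteq\Sigma^*$ have finite index, where $\Theta\subseteq\Sigma$. There is an $n\ge1$ such that, for all $u,v\in\Sigma^*$ and $C\in\{aEb,\ cEd\}$,*
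$$uCv\subseteq L\quad\text{implies}\quad uC^{n+1}v\cap L\neq\emptyset .$$

For example, map $a$ to $+$, map $d$ to $-$, erase $b,c,w$, and keep $\#$. The inverse image of $L_1$ from Example 1 contains $aEb\,\#^{n+1}$ and avoids $(aEb)^{n+1}\#^{n+1}$, for every $n\geq1$. So $L_1$ has infinite index.

The idea is that, at a suitable scale, a nonexpansive grammar behaves like a linear one, that is, like a finite automaton with two heads. We construct a tree in which such an automaton cannot detect that the tree ends and starts again.

Call $K\in\Theta^*$ a *connector* for a tree $W$ if $(WK)^n$ is a factor of a tree for every $n$. The words $ba$ and $dc$ are connectors for every tree, as witnessed by $(aWb)^{n+1}w(cwd)^{n+1}$ and $(awb)^{n+1}w(cWd)^{n+1}$. If $W=W^-ZW^+$ with $Z$ a subtree, and $K$ is a connector for $W$, then $J=W^+KW^-$ is a connector for $Z$, and
$$W^-(ZJ)^nZW^+=(WK)^nW.\tag{1}$$

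For a tree $S$, define the morphism $h_S$ on $\Theta^*$ by
$$a\mapsto aaSb,\quad b\mapsto cSdb,\quad c\mapsto caSb,\quad d\mapsto cSdd,\quad w\mapsto S.$$
It maps trees to trees, and hence connectors to connectors. Every tree in $h_S(E)$ consists of subtrees $S$ separated by at most four letters.

### 3.1 One Head

The first step is the usual minimal-ideal argument for finite monoids.

**Lemma 4.** *For every congruence $\equiv$ on $\Theta^*$ with finitely many classes, there are a tree $Z$ and an $m\ge1$ such that $(ZJ)^nZ\equiv Z$ for all connectors $J$ for $Z$ and all positive multiples $n$ of $m$.*

*Proof.* Let $\varphi$ be the quotient morphism, and choose $m$ such that all $m$-th powers in the quotient are idempotent. Any finitely many trees are subtrees of one tree. So there is a tree $Z$ whose factors take every value that $\varphi$ takes on factors of trees.

Put $z=\varphi(Z)$ and $f=\varphi((ZJ)^n)$. Then $f=zt$ and $z=sfs'$ for some $t,s,s'$. Hence $z=sz(ts')=s^mz(ts')^m$, which gives $z=z(ts')^m$. Thus $z=ft'$ for some $t'$. Since $f$ is idempotent, $fz=z$. ∎

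### 3.2 Two Heads

A *two-head automaton* is a finite graph in which every edge is a *left move* or a *right move* and reads one letter of $\Theta$. A path has *label* $(U,V)$ if its left moves read $U$ from left to right and its right moves read $V$ from right to left.

**Lemma 5.** *Let $\mathcal A$ be a two-head automaton and $g:\Theta^*\to\Theta^*$ a non-erasing morphism. There are a tree $S$ and $m,\ell\ge1$ such that the following holds for all $W\in h_S(E)$, connectors $K$ for $W$, and positive multiples $n$ of $m$.*

*If $g(W)=W_0UW_1VW_2$ with $|UV|\ge\ell$, and $(U,V)$ labels a path, then a path with the same endpoints has a label $(U',V')$ such that*
$$W_0U'W_1V'W_2\in g\big((EK)^nE\big).$$
*Moreover, $U'$ is empty if $U$ is, and $V'$ is empty if $V$ is.*

*Proof.* Write $\hat X$ for $g(X)$. A *copy* of $\hat X$ is the image of a subtree $X$ of $W$.

*Construction of $S$.* Let $X\equiv_0X'$ if the labels $(\hat X,\varepsilon)$ and $(\hat X',\varepsilon)$ connect the same pairs of states, and so do $(\varepsilon,\hat X)$ and $(\varepsilon,\hat X')$. Lemma 4 yields $Z_0$ and $m_0$. Put
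$$P=aZ_0b,\qquad Q=cZ_0d,\qquad B(N)=P^NwQ^N.$$
The tree $B(N)$ is a *mountain* with *slopes* $P^N$ and $Q^N$. Let $\rho=\max(|\hat P|,|\hat Q|)$, let $N_0$ be $\rho$ times the number of states of $\mathcal A$, and let $\mu=(4N_0^2\rho)!$.

We define a second congruence. For a word $X$ and each $Y\in\{P,Q\}$, record the quadruples $(s,i,s',i')$ such that some path from $s$ to $s'$ reads $\hat X$ with the right head, while the left head reads a factor of $\hat Y^\omega$ from a position congruent to $i$ to a position congruent to $i'$ modulo $\mu|\hat Y|$. Equality of these records is a congruence $\equiv_1$ with finitely many classes. Lemma 4 yields $Z_1$ and $m_1$. Put $m=m_0m_1$ and
$$F=aB(N_0)bZ_1cwd,\qquad I=B(N_2)\,b\,(aFb)^{D_1}a\,B(N_1),$$
$$S=(aFb)^{D_2}\,aIb\;w\;(cFd)^{D_1+D_2+2},$$
with positive parameters still to be chosen. Both $F$ and $S$ are trees. Call the two displayed mountains of $I$ *large*.

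There is a $\lambda$, independent of the parameters, such that for every $W\in h_S(E)$, each factor of $\hat W$ of length $\lambda$

- contains a copy of $\hat Z_0$, and
- contains a copy of $\hat F$ unless it meets a large mountain.

Choose, in this order,
$$N_1=\lambda(\lambda+1),\qquad N_2=\lambda(|\hat B(N_1)|+2\lambda+1),$$
$$D_1=\lambda(|\hat B(N_2)|+|\hat a|+1),\qquad D_2=\lambda(|\hat I|+1).$$
Finally, take $\ell$ so large that $|UV|\ge\ell$ and $|V|<\lambda(|U|+1)$ force $U$ to contain a copy of $\hat S$.

*The one-sided case.* Suppose that one head reads a copy of $\hat Z_0$ while the other does not move. Let $W=W^-Z_0W^+$ at this copy, and $J=W^+KW^-$. Using $\equiv_0$, replace this part of the path by one on which the same head reads $g((Z_0J)^nZ_0)$ and the other stays idle. By (1), we are done.

From now on, assume that this never happens. Then:

> (†) A part of the path with $t$ moves of one head has fewer than $\lambda(t+1)$ moves of the other.

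In particular, $U$ and $V$ are nonempty, and $U$ contains a copy of $\hat S$.

**Claim 1.** For one of the large mountains in this copy, the right head reads a full copy of $\hat F$ during each of the two slopes.

Suppose that this fails for $B(N_2)$. During one of its slopes, the right head reads a factor that contains no copy of $\hat F$. By (†), this factor is longer than $|\hat B(N_1)|+2\lambda$. A factor of that length without a copy of $\hat F$ must meet a large mountain $\hat B(N_2)$. Indeed, it would otherwise meet at most one large mountain $\hat B(N_1)$ and have fewer than $\lambda$ letters on either side of it.

So at some moment both heads are inside large mountains $\hat B(N_2)$. The right head is moving towards the block $g((aFb)^{D_2})$ that precedes its mountain. By (†) and the choice of $D_1$, it has entered this block when the left head enters $\hat B(N_1)$. By the choice of $D_2$, it is still there when the left head leaves $\hat B(N_1)$. During each slope of $\hat B(N_1)$ it reads more than $\lambda$ letters, and therefore a copy of $\hat F$. This proves Claim 1.

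**Claim 2.** Suppose that the right head reads a copy of $\hat B(N_0)$ while the left head is inside a slope $\hat Y^N$, where $Y\in\{P,Q\}$. For every multiple $t\geq0$ of $\mu$, this part of the path can be changed, keeping its endpoints, so that $B(N_0)$ becomes another mountain and $Y^N$ becomes $Y^{N+t}$.

Consider the moment just before the right head starts reading $\hat Q^{N_0}$, and the $N_0$ moments just after it finishes a block $\hat Q$. Two of these moments agree on the state and on the position of the left head modulo $|\hat Y|$. They delimit a cycle on which the right head reads $\hat Q^i$, with $1\le i\le N_0$, and the left head advances by $i'$ periods $\hat Y$.

We have $i'\ge1$, since no copy of $\hat Z_0$ is read by one head alone. For the same reason, the left head reads fewer than $2|\hat Y|$ letters between consecutive right moves, so $i'\le2N_0\rho$. Likewise, there is a cycle that reads $\hat P^j$ and $j'$ periods, with the same bounds.

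Traverse the first cycle $j$ more times and the second $i$ more times. This turns $B(N_0)$ into $B(N_0+ij)$ and lengthens the slope by $i'j+j'i$ periods. That number lies between $1$ and $4N_0^2\rho$, so it divides $\mu$. Repeating the operation proves Claim 2.

*Conclusion.* Let $B(N)$ be the mountain from Claim 1. Take the subtree $Z_1$ of the copy of $F$ that is read during $\hat P^N$, and write $W=W^-Z_1W^+$ and $J=W^+KW^-$ accordingly. Using $\equiv_1$, change the path so that the right head reads $g((Z_1J)^nZ_1)$ in place of $\hat Z_1$. As a side effect, the slope $P^N$ becomes $P^{N+t}$ for an integer multiple $t$ of $\mu$.

If $t\ge0$, use Claim 2 in the second copy of $F$ to lengthen $Q^N$ by $t$. If $t<0$, use it in the first copy of $F$ to restore $P^N$. In both cases, the changes affect disjoint parts of the path.

Altogether, we have replaced $Z_1$ by $(Z_1J)^nZ_1$, and two other subtrees, disjoint from it and from each other, by mountains. The resulting word is the image under $g$ of
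$$(\tilde W^-Z_1W^+)\,K\,(WK)^{n-1}\,(W^-Z_1\tilde W^+),$$
where the tildes indicate the changed mountains. The first and the last factor in parentheses are trees. ∎

### 3.3 Nonexpansive Grammars

Fix a nonexpansive grammar in Chomsky normal form for $L\setminus\{\varepsilon\}$. The *level* of a nonterminal $A$ is the number of nonterminals that occur in sentential forms derivable from $A$, including $A$ itself. In a rule $A\to A_1A_2$, neither $A_i$ has a larger level than $A$. At least one has a smaller level, since otherwise both would lead back to $A$.

Call a derivation $A\Rightarrow^*UA'V$ *$\ell$-thin* if every subtree hanging off the path from $A$ to $A'$ yields a word over $\Theta$ of length less than $\ell$. There are finitely many such words. Hence there is a two-head automaton $\mathcal A_\ell$, whose states include the nonterminals, in which $(U,V)$ labels a path from $A$ to $A'$ exactly when there is such a derivation.

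A *refinement* is a non-erasing morphism $g:\Theta^*\to\Theta^*$ with
$$g(w)\in E,\qquad g(a)Eg(b)\subseteq aEb,\qquad g(c)Eg(d)\subseteq cEd.$$
By induction, $g(E)\subseteq E$. The identity is a refinement. If $g$ is one, then so is $g\circ h_S$ for every tree $S$, because $(aEb)E(cEd)\subseteq E$.

**Lemma 6.** *For every $k\ge0$, there are a refinement $g$ and $m,\ell\ge1$ such that the following holds for all trees $W$, connectors $K$ for $W$, and positive multiples $n$ of $m$.*

*If $g(W)=W_0YW_2$ with $|Y|\ge\ell$, and a nonterminal $A$ of level at most $k$ derives $Y$, then $A$ derives some $Y'$ with $W_0Y'W_2\in(E\,g(K))^nE$.*

*Proof.* The case $k=0$ is vacuous. Let $g,m,\ell$ work for $k$. Apply Lemma 5 to $\mathcal A_\ell$ and $g$, obtaining $S,m',\ell'$. We show that $g'=g\circ h_S$, $mm'$ and $\ell'+1$ work for $k+1$.

In the derivation tree of $Y$, descend from the root, always choosing a child of maximal level. Every subtree hanging off this path has a root of level at most $k$. If one of them yields at least $\ell$ letters, apply the induction hypothesis to it, with the tree $h_S(W)$ and the connector $h_S(K)$.

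Otherwise, the path gives an $\ell$-thin derivation $A\Rightarrow^*UA'V$ followed by a rule $A'\to\sigma$, where $Y=U\sigma V$ and $|UV|\ge\ell'$. Apply Lemma 5 to $h_S(W)$ and $h_S(K)$, and use $g(E)\subseteq E$. ∎

*Proof of Theorem 3.* Take $g,m,\ell$ from Lemma 6, with $k$ the number of nonterminals. Take $S,m',\ell'$ from Lemma 5 for $\mathcal A_\ell$ and $g$. Put $g'=g\circ h_S$ and $n=mm'$. We treat $C=aEb$ using $K=ba$. The other case is identical, using $K=dc$.

Assume $uCv\subseteq L$, and let $x=u\,g'(a)$ and $y=g'(b)\,v$. Choose a tree $W$ with $|g'(W)|\ge2|xy|\ell'$, and a derivation tree of $x\,g'(W)\,y\in L$. We claim that $g'(W)$ can be replaced by a word in $(E\,g'(K))^nE$ without leaving $L$.

If some node yields a factor that lies inside $g'(W)$ and has length at least $\ell$, this follows from Lemma 6, applied to $h_S(W)$ and $h_S(K)$.

Otherwise, mark the nodes whose yield meets $x$ or $y$. The marked nodes form a tree with $|xy|$ leaves. So the nodes with one marked and one unmarked child form fewer than $2|xy|$ maximal chains. Every letter of $g'(W)$ lies below the unmarked child of such a node. One chain therefore gives an $\ell$-thin derivation $A\Rightarrow^*UA'V$ with $|UV|\ge\ell'$, in which all letters of $U$ and $V$ lie in $g'(W)$. Since $A'$ is marked, $U$ or $V$ is empty. Lemma 5 keeps that word empty and changes the other one as claimed.

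Hence $L$ meets $x(E\,g'(K))^nE\,y=u\,(g'(a)Eg'(b))^{n+1}v$, which is contained in $uC^{n+1}v$. ∎

## 4 Finite Index versus Bounded Oscillation

We now prove the characterization.

**Theorem 7.** *From a DPDA $M$, one can compute a DPDA $M^\circ$ of bounded oscillation such that the following are equivalent:*

1. *$L(M)$ has finite index.*
2. *$L(M)$ is accepted by a DPDA of bounded oscillation.*
3. *$L(M^\circ)=L(M)$.*

The implication (3) ⇒ (2) is trivial, and (2) ⇒ (1) is Lemma 2. We construct $M^\circ$, bound its oscillation, and then derive (1) ⇒ (3) from Theorem 3.

### 4.1 The Construction

Let $M$ be in normal form with entry states. For states $p,p'$ that occur in reachable configurations, write
$$p\rhd_\pi p'\quad\text{if}\quad \mathrm{in}(p)\to^*\mathrm{in}(p')\pi\ \text{ and }\ p'\pi\to^*p .$$
Write $p\rhd p'$ if this holds for some $\pi$. From $p\rhd_\pi p'\rhd_{\pi'}p''$ we get $p\rhd_{\pi'\pi}p''$, so $\rhd$ is a preorder. The *rank* of $p$ is the number of $p'$ with $p\rhd p'$. If $p\rhd p'$ and the ranks are equal, then $p'\rhd p$. A *loop* of $p$ is a word $\pi$ with $p\rhd_\pi p$.

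**Definition 8.** A reading state $r$ is *critical* if there are moves $r\xrightarrow{\sigma}q'X$ and $p'X\xrightarrow{\varepsilon}r'$ such that $\mathrm{in}(p')=q'$, $\mathrm{in}(r')=\mathrm{in}(r)$, $r\rhd r'$ and $p'\rhd r$.

Let $r$ be critical and $q=\mathrm{in}(r)$. Choose $\alpha,\eta$ with $r\rhd_\alpha r'$ and $p'\rhd_\eta r$, and put $\beta=\eta X\alpha$. The definitions and (N1) give runs
$$q\xrightarrow{x}q\alpha,\qquad r\alpha\xrightarrow{y}q\beta,\qquad r\beta\xrightarrow{z}r,\qquad q\xrightarrow{w_0}r.\tag{2}$$
In particular, $\alpha$ and $\beta$ are loops of $r$, and $\beta\ne\varepsilon$.

Choose a loop $\pi$ of $r$ for which the image of $e_\pi$ is as small as possible. Put $\Delta_r=\pi\alpha\beta$, and let $\Lambda_r$ be a positive power of $\Delta_r$ such that $e_{\Lambda_r}$ is idempotent. Then $\Lambda_r$ is a nonempty loop of $r$ whose image size is still minimal. All these objects are computable, since the relevant sets of stack words are effectively regular.

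The automaton $M^\circ$ has the states, initial state and final states of $M$. It has an additional stack symbol $\langle r,\lambda\rangle$ for each critical $r$ and each suffix $\lambda$ of $\Lambda_r$. Intuitively, this symbol stands for $\lambda\Lambda_r\Lambda_r\cdots$. The moves are those of $M$, with three changes.

- In a critical state $r$, it first pushes $\langle r,\varepsilon\rangle$ and then makes the move of $M$. We regard the push as a separate step, called a *reset*.
- In a pop state $p$ with top symbol $\langle r,X\lambda\rangle$, it enters $e_X(p)$ and overwrites the top symbol with $\langle r,\lambda\rangle$.
- In a pop state $p$ with top symbol $\langle r,\varepsilon\rangle$, it pops that symbol and enters $e_{\Lambda_r}(p)$, if this state is defined. This is a *pass*. Otherwise, it overwrites the symbol with $\langle r,\Lambda_r\rangle$. This is a *refill*.

After a refill, the $\varepsilon$-moves reach a reading state before $\Lambda_r$ is used up. So every sequence of $\varepsilon$-moves is finite and contains at most one refill. Every push is made from a reading state.

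An *instance* of a configuration of $M^\circ$ is obtained by replacing each $\langle r,\lambda\rangle$ with $\lambda\Lambda_r^j$, where $j\ge1$ may depend on the occurrence.

**Lemma 9.** *Every instance of a reachable configuration of $M^\circ$ is reachable in $M$.*

*Proof.* We use induction on the run. Consider a reset. If $r\gamma$ is reachable, then (N1) shows that $\mathrm{in}(r)\gamma$, $\mathrm{in}(r)\Lambda_r^j\gamma$ and $r\Lambda_r^j\gamma$ are reachable. After a refill, every instance is also an instance of the previous configuration. After any other step, every instance is reached by a run of $M$ from an instance of the previous configuration. ∎

In particular, $M^\circ$ never blocks.

### 4.2 Bounding the Oscillation

Throughout this subsection, fix a run of $M^\circ$ from the initial configuration.

**Lemma 10.** *Suppose that the run is in state $p$ at time $\tau$ and in state $p'$ at time $\tau'\ge\tau$, and that the stack is never lower during $[\tau,\tau']$ than at $\tau'$. Then $p'\rhd p$.*

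*Proof.* We use induction on $\tau'-\tau$. Suppose first that the step at time $\tau$ is a push $p\xrightarrow{\sigma}q'X$ of $M$. The new cell is popped by time $\tau'$, say by $p_1X\xrightarrow{\varepsilon}p_2$. By Lemma 9, $\mathrm{in}(p_1)=q'$, so $q'\to^*p_1$ and thus $p\to^*p_2$ in $M$. By (N2), $p_2\rhd p$, and we continue from the moment after this pop.

Any other step, say from $p$ to $p_2$, corresponds to a run $p\pi\to^*p_2$ of $M$ on a reachable instance. Here $\pi$ is empty, a single symbol, or $\Lambda_r$ in the case of a pass. Again (N2) gives $p_2\rhd p$. ∎

The next lemma explains the purpose of a reset.

**Lemma 11.** *Suppose that a cell pushed by a reset in state $r$ is later popped, and let $r_2$ be the first reading state afterwards. Then $r_2$ has a larger rank than $r$.*

*Proof.* The cell is popped by a pass from some state $p$ to $r_1=e_{\Lambda_r}(p)$. Lemma 10 gives $p\rhd_\theta r$ for some $\theta$, and (N2) gives $r_1\rhd_{\Lambda_r}p$. The subsequent $\varepsilon$-moves correspond, on a suitable instance, to a run $r_1\xi\xrightarrow{\varepsilon}r_2$ of $M$. Hence $r_2\rhd_\xi r_1$, and so $r_2\rhd r$.

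Suppose that the ranks are equal. Then $r\rhd_\zeta r_2$ for some $\zeta$, which we can make nonempty by appending $\Lambda_r$. Thus $\theta\Lambda_r\xi\zeta$ is a loop of $r$. The image of its function is contained in the image under $e_{\xi\zeta}$ of the image of $e_{\Lambda_r}$. But $r_1$ belongs to the image of $e_{\Lambda_r}$, and $e_{\xi\zeta}(r_1)$ is undefined because $r_2$ is a reading state. So this loop has a smaller image than $\Lambda_r$, a contradiction. ∎

**Lemma 12.** *$M^\circ$ has bounded oscillation.*

*Proof.* Let the *rank* of a hill be the rank of the state in which its closing pop is made. By Lemma 10, no state or hill inside a hill $H$ has a larger rank than $H$.

**Claim.** Let $H$ contain disjoint hills $H_{12}$ and $H_3$, in this order, and let $H_{12}$ contain disjoint hills $H_1$ and $H_2$, in this order. Then $H_1$ or $H_2$ has a smaller rank than $H$.

Suppose that $H$, $H_1$ and $H_2$ all have rank $k$. Let $H'$ be the largest hill that contains $H_2$ but not $H_1$. It lies inside $H_{12}$ and has rank $k$. Let $r$ be the state from which $H'$ is opened. The smallest hill properly containing $H'$ also contains $H_1$. So Lemma 10 applies from the end of $H_1$ to the opening of $H'$, and $r$ has rank $k$.

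Suppose that $H'$ is opened by a move $r\xrightarrow{\sigma}q'X$ of $M$ and closed by $p'X\xrightarrow{\varepsilon}r'$. Lemma 9 gives $\mathrm{in}(p')=q'$ and $\mathrm{in}(r')=\mathrm{in}(r)$. Lemma 10 gives $r'\rhd r$ and $r'\rhd p'$. All three states have rank $k$, so $r\rhd r'$ and $p'\rhd r'\rhd r$. Thus $r$ is critical, and the opening move is immediately preceded by a reset. The hill of that reset contradicts the maximality of $H'$.

Hence $H'$ is opened by a reset. By Lemma 11, the first reading state after $H'$ has rank greater than $k$. But this state occurs inside $H$, since $H_3$ is opened from a reading state. This contradiction proves the claim.

A hill of order at least $j+2$ contains hills arranged as in the claim, with $H_1$ and $H_2$ of order at least $j$. By induction on $k\geq1$, a hill of rank $k$ therefore has order less than $2k$. ∎

### 4.3 Finite Index Implies Equivalence

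Call $M$ *periodic* if, for every critical $r$, there is an $m\ge1$ such that
$$L(r\Lambda_r^m\gamma)=L(r\gamma)\qquad\text{whenever }\mathrm{in}(r)\gamma\text{ is reachable.}$$
Since $\Lambda_r$ is a loop, the equation then holds for all multiples of $m$.

**Lemma 13.** *If $L(M)$ has finite index, then $M$ is periodic.*

*Proof.* Let $r$ be critical, $q=\mathrm{in}(r)$ and $\Delta=\Delta_r=\pi\alpha\beta$. Take $x,y,z,w_0$ from (2), and words $s,t$ with $q\xrightarrow{s}q\pi$ and $r\pi\xrightarrow{t}r$. Assume that $\Theta$ is disjoint from $\Sigma$, and let $f$ be the morphism that fixes $\Sigma$ and maps
$$a\mapsto x,\quad b\mapsto yxs,\quad c\mapsto ty,\quad d\mapsto zz,\quad w\mapsto w_0 .$$
By induction, every tree $T$ satisfies
$$q\xrightarrow{f(T)}r,\qquad q\xrightarrow{f(aTb)}q\Delta,\qquad r\Delta\xrightarrow{f(cTd)}r .$$
The language $L'=f^{-1}(L(M))$ has finite index. Let $n$ be given by Theorem 3, and let $q_0\xrightarrow{u}q\gamma$.

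If $v\in L(r\gamma)$, then $u\,(aEb)\,wcwd\,v\subseteq L'$. So $L'$ meets $u\,(aEb)^{n+1}wcwd\,v$, which means that $v\in L(r\Delta^n\gamma)$.

Conversely, if $v\in L(r\Delta^n\gamma)$, then $u\,(awb)^{n+1}w\,(cEd)\,v\subseteq L'$. So $L'$ meets $u\,(awb)^{n+1}w\,(cEd)^{n+1}v$, which means that $v\in L(r\gamma)$.

Thus $L(r\Delta^n\gamma)=L(r\gamma)$ for every reachable $q\gamma$. Since $\Lambda_r$ is a power of the loop $\Delta$, iterating gives $L(r\Lambda_r^n\gamma)=L(r\gamma)$. ∎

**Lemma 14.** *If $M$ is periodic, then $L(M^\circ)=L(M)$.*

*Proof.* Follow the run of $M^\circ$ on a word $v$. We maintain an instance $\kappa$ of the current configuration with $L(\kappa)=u^{-1}L(M)$, where $u$ is the prefix read so far.

At a reset in state $r$, choose as the new exponent a multiple of the corresponding $m$ that exceeds $|v|+1$. By Lemma 9, (N1) and periodicity, this preserves $L(\kappa)$. A refill leaves $\kappa$ unchanged and lowers one exponent by one. There are at most $|v|$ refills, so all exponents remain positive. Every other step is matched by a run of $M$ from $\kappa$. For a pass, this uses the idempotence of $e_{\Lambda_r}$.

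The run ends in a reading state. This state is final if and only if $\varepsilon\in L(\kappa)$, that is, if and only if $v\in L(M)$. ∎

Lemmas 12–14 complete the proof of Theorem 7. They also show that periodicity is equivalent to its three conditions.

**Corollary 15.** *A deterministic context-free language of finite index has an unambiguous nonexpansive grammar, and its complement has finite index.*

*Proof.* The first statement is Lemma 2, applied to $M^\circ$. For the second, exchange the final and non-final reading states of $M^\circ$. This complements its language and preserves its runs. ∎

## 5 Decidability and Complexity

The *finite index problem* asks whether the language of a given automaton has finite index. We first give lower bounds, using reductions in the style of Greibach [10].

**Theorem 16.**

1. *Equivalence of DPDAs whose languages have finite index reduces in polynomial time to the finite index problem for DPDAs.*
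2. *The finite index problem for nondeterministic visibly pushdown automata is ExpTime-hard.*

*Proof.* Let $D$ be the Dyck language over a fresh pair $\Pi$ of brackets, and let $\bar D=\Pi^*\setminus D$. Both have infinite index, by [13] and Corollary 15. Let $\#$ be a fresh letter.

For (1), given languages $K_1,K_2$ of finite index, construct a DPDA for $D\#K_1\cup\bar D\#K_2$. If $K_1=K_2$, this language is $\Pi^*\#K_1$ and has finite index. Otherwise, its right quotient by a suitable word $\#v$ is $D$ or $\bar D$.

For (2), recall that universality of these automata is ExpTime-complete [1]. Given $L\subseteq\Sigma^*$, construct a visibly pushdown automaton for $L\#\Pi^*\cup\Sigma^*\#D$. This language is regular if $L=\Sigma^*$, and has $D$ as a left quotient otherwise. ∎

**Theorem 17.** *The finite index problem is*

1. *decidable for DPDAs,*
2. *in PTime for deterministic visibly pushdown automata, and*
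3. *ExpTime-complete for nondeterministic visibly pushdown automata.*

*For a positive instance, an equivalent DPDA of bounded oscillation can be computed.*

*Proof.* For (1) and the last statement, compute $M^\circ$ and test whether $L(M^\circ)=L(M)$. Equivalence of DPDAs is decidable [14].

For (2), record in the state whether the stack is empty, and let a return letter on a nonempty stack lead to a pop state. This gives a normal form of polynomial size in which every letter causes at most one pop. We claim that $M$ is then periodic if and only if:

> (∗) For every critical $r$, the language $L(r\gamma)$ is the same for all $\gamma$ such that $\mathrm{in}(r)\gamma$ is reachable.

Condition (∗) implies periodicity, since $\Lambda_r$ is a loop. Conversely, periodicity gives $L(r\gamma)=L(r\Lambda_r^{mj}\gamma)$ for all $j$. For $j>|v|$, the run on $v$ from the latter configuration never inspects $\gamma$. So membership of $v$ does not depend on $\gamma$.

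The relation $\rhd$, and hence the set of critical states, is computable in polynomial time by intersecting the finite automata of Section 2. For each critical $r$, a pushdown automaton of polynomial size can search for a violation of (∗) as follows.

It guesses $v$ and simulates the runs from $r\gamma$ and $r\gamma'$ in parallel. Above $\gamma$ and $\gamma'$, the two runs push and pop on the same letters, so their symbols can be stored in pairs. When a run needs the next symbol of $\gamma$ or $\gamma'$, that symbol is guessed and fed to a finite automaton for $\{\gamma\mid\mathrm{in}(r)\gamma\text{ is reachable}\}$. The search succeeds if exactly one run accepts and both guessed prefixes can be completed. Emptiness of this pushdown automaton is decidable in polynomial time.

Item (3) follows from (2), exponential determinization [1], and Theorem 16. ∎

## 6 Conclusion

For deterministic context-free languages, finite index coincides with deterministic bounded oscillation, and it is decidable. Nondeterminism and ambiguity therefore never help to bring such a language into the family.

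The exact complexity for general DPDAs remains open. Our algorithm performs one equivalence test, and Theorem 16 shows that the problem is at least as hard as a special case of equivalence. It would also be interesting to know whether finite index is decidable for unambiguous grammars. Theorem 3 applies to them, but the construction in Section 4 depends on determinism.

## References

1. R. Alur, P. Madhusudan. Visibly pushdown languages. *STOC*, 2004.
2. C. Bizière, W. Czerwiński. Reachability in one-dimensional pushdown vector addition systems is decidable. *STOC*, 2025.
3. B. Brainerd. An analog of a theorem about context-free languages. *Information and Control* 11, 1968.
4. J. Esparza, D. Hansel, P. Rossmanith, S. Schwoon. Efficient algorithms for model checking pushdown systems. *CAV*, 2000.
5. J. Esparza, S. Kiefer, M. Luttenberger. Newtonian program analysis. *J. ACM* 57, 2010.
6. M. Ganardi, M. Lohrey. On the complexity of computing Strahler numbers. arXiv:2512.19060.
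7. P. Ganty, D. Valput. Bounded-oscillation pushdown automata. *GandALF*, 2016.
8. S. Ginsburg, E. H. Spanier. Derivation-bounded languages. *J. Comput. Syst. Sci.* 2, 1968.
9. S. Göller, P. Parys. Weak bisimulation finiteness of pushdown systems with deterministic ε-transitions is 2-ExpTime-complete. arXiv:2608.10583.
10. S. A. Greibach. A note on undecidable properties of formal languages. *Math. Systems Theory* 2, 1968.
11. J. Gruska. A few remarks on the index of context-free grammars and languages. *Information and Control* 19, 1971.
12. P. Jančar. Deciding semantic finiteness of pushdown processes and first-order grammars w.r.t. bisimulation equivalence. *J. Comput. Syst. Sci.* 109, 2020.
13. A. Salomaa. On the index of a context-free grammar and language. *Information and Control* 14, 1969.
14. G. Sénizergues. L(A) = L(B)? Decidability results from complete formal systems. *Theor. Comput. Sci.* 251, 2001.
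15. R. E. Stearns. A regularity test for pushdown machines. *Information and Control* 11, 1967.
16. L. G. Valiant. *Decision Procedures for Families of Deterministic Pushdown Automata.* PhD thesis, University of Warwick, 1973.
17. G. Wechsung. The oscillation complexity and a hierarchy of context-free languages. *FCT*, 1979.
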